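\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}

\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathfrak c}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
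\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rigid families of Grothendieck subalgebras]
{Rigid families of Grothendieck subalgebras of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF=2^{\aleph_0}$. We construct $2^{\cF}$ indecomposable Grothendieck
subalgebras of $\ell_\infty$, all containing $c_0$, such that every operator
between two distinct ones is weakly compact. This strengthens the theorem of
Gonz\'alez and Kania that $\ell_\infty$ has $2^{\cF}$ non-isomorphic
Grothendieck subspaces. For every infinite cardinal $\kappa$, the same holds
in $\ell_\infty(\kappa)$ with $2^{2^\kappa}$ algebras, which is the largest
possible number. The proofs are in ZFC. In particular, there are
indecomposable Banach spaces of arbitrarily large density; this was known
under the generalised continuum hypothesis.
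\end{abstract}

\maketitle

\section{Introduction}

Grothendieck \cite{Gro} showed that weak-star and weak convergence agree for
sequences in the dual of $\ell_\infty(\kappa)$, and Banach spaces with this
property now bear his name. Gonz\'alez and Kania \cite{GK26} recently answered
\cite[Problem~24]{GK21} by finding $2^{\cF}$ pairwise non-isomorphic
Grothendieck subspaces of $\ell_\infty$ which contain $c_0$. Their subspaces
have reflexive quotients in $\ell_\infty$. Since not containing $\ell_\infty$
is a three-space property \cite{CG}, each of them contains a complemented copy
of $\ell_\infty$, and so each embeds into all the others.

We show that the largest possible number is also attained by spaces which have
no infinite-dimensional complemented subspace in common, and that this happens
at every cardinal. A Banach space is \emph{indecomposable} if it is not the
direct sum of two closed infinite-dimensional subspaces. By a
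\emph{subalgebra} we mean a closed, unital, self-adjoint one. The scalars may
be real or complex.

\begin{maintheorem}\label{thm:main}
For every infinite cardinal $\kappa$ there is a family
$(M_\alpha)_{\alpha<2^{2^\kappa}}$ of subalgebras of $\ell_\infty(\kappa)$
such that each $M_\alpha$ contains $c_0(\kappa)$ and is an indecomposable
Grothendieck space, and every operator $M_\alpha\to M_\beta$ with
$\alpha\neq\beta$ is weakly compact. In particular, $\ell_\infty(\kappa)$ has
exactly $2^{2^\kappa}$ isomorphism classes of Grothendieck subspaces.
\end{maintheorem}

Thus no $M_\alpha$ is isomorphic to a subspace or to a quotient of another.
For the reason given above, the reflexive quotients of \cite{GK26} cannot be
retained in such a statement. Theorem~\ref{thm:main} follows from a
description of all operators within a family indexed by a power set.

\begin{maintheorem}\label{thm:system}
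Let $\kappa\leqslant\lambda\leqslant2^\kappa$ be infinite cardinals with
$\lambda^{\aleph_0}=\lambda$. There are subalgebras $M_S$ of
$\ell_\infty(\kappa)$, indexed by the non-empty sets $S\subseteq\lambda$, each
of which contains $c_0(\kappa)$ and is an indecomposable Grothendieck space of
density $\lambda$, such that:
\begin{enumerate}
\item if $S\subseteq S'$, then $M_S\subseteq M_{S'}$ and every operator
$M_S\to M_{S'}$ has the form $f\mapsto af+Wf$, where $a\in M_{S'}$ and $W$ is
weakly compact;
\item if $S\not\subseteq S'$, then every operator $M_S\to M_{S'}$ is weakly
compact.
\end{enumerate}
\end{maintheorem}

A space $C(K)$ has \emph{few operators} if every operator on it is a
multiplication plus a weakly compact operator. The quotients
$M_S/c_0(\kappa)$ give the following result.

\begin{maintheorem}\label{thm:connected}
For every infinite cardinal $\lambda$ with $\lambda^{\aleph_0}=\lambda$ there
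are connected compact ccc spaces $L_\alpha$, $\alpha<2^\lambda$, of weight
$\lambda$ such that each $C(L_\alpha)$ has few operators and is
indecomposable, and every operator $C(L_\alpha)\to C(L_\beta)$ with
$\alpha\neq\beta$ is weakly compact. For $\lambda=\cF$ the spaces $L_\alpha$
may be chosen separable. In particular, there is no bound on the densities of
indecomposable Banach spaces.
\end{maintheorem}

Haydon \cite{Hay} constructed a Grothendieck subalgebra of $\ell_\infty$
without a copy of $\ell_\infty$. Indecomposable spaces $C(K)$ of density $\cF$
are due to Koszmider \cite{Kos}, with refinements by Plebanek \cite{Ple} and
Schlackow \cite{Sch}. Two later results are closest to ours. Fajardo
\cite{Faj} obtained $\cF$ indecomposable spaces $C(K)$ with only weakly
compact operators between them, and $2^{\cF}$ such spaces under
$\diamondsuit$. Koszmider, Shelah and \'Swi\k{e}tek \cite{KSS} obtained
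arbitrarily large indecomposable spaces $C(K)$ under the generalised continuum
hypothesis, and left open whether that hypothesis can be removed.
Theorem~\ref{thm:connected} removes both assumptions.

Our spaces arise from a cube $[0,1]^I$ by repeatedly replacing the points of a
nowhere dense zero set with circles, in the manner of Fedorchuk's resolutions
\cite{Fed}. Operators are predicted by an elementary form of Shelah's black
box. The tree of free coordinates and the work modulo meagre sets come from
Shelah's endo-rigid Boolean algebras \cite{She}, which also underlie
\cite{KSS}. Families indexed by a power set, and the device of offering
linearly related candidates for each new generator, are modelled on Corner and
G\"obel \cite{CoGo}. The passage to multiplication operators follows the
scheme of \cite{Kos}. What makes the black box usable here is that the circles
rule out copies of $\ell_\infty$ however the choices are made
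(Proposition~\ref{prop:no-linf}), and that a function can be kept out of the
final algebra by forbidding countably many generators
(Lemma~\ref{lem:protect}).

Section~2 collects the tools. Section~3 studies the compact spaces, Section~4
carries out the construction, and Section~5 determines the operators. The
three theorems are deduced in Section~6.

\section{Preliminaries}

Scalars are complex until Section~6, compact spaces are Hausdorff, and
measures are Radon. We use the following classical facts.

\begin{enumerate}[label=\textup{(W\arabic*)}]
\item\label{W1} A bounded set $\mathcal H\subseteq C(K)^*$ fails to be
relatively weakly compact if and only if there are $\beta>0$,
$\mu_n\in\mathcal H$ and pairwise disjoint open sets $U_n$ with
$|\mu_n|(U_n)>\beta$. By regularity, the $U_n$ may be taken to be cozero sets.
An operator $T$ defined on $C(K)$ is weakly compact if and only if
$\|Tf_n\|\to0$ for every bounded disjointly supported sequence $(f_n)$. A
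weakly compact projection on $C(K)$ has finite rank. See \cite{Gro} and
\cite[Chapter~VI]{DU}.
\item\label{W2} An operator $T$ into $C(L)$ is weakly compact if and only if
$\{T^*\delta_y:y\in L\}$ is relatively weakly compact \cite[VI.7.1]{DS}.
\item\label{W3} A Banach space is Grothendieck if and only if every operator
from it to $c_0$ is weakly compact. In that case every operator from it to a
weakly compactly generated space is weakly compact \cite[Section~3.1]{GK21}.
\item\label{W4} If $L$ is ccc, then weakly compact subsets of $C(L)$ are
separable \cite{Ros}.
\item\label{W5} (Rosenthal's lemma, \cite[Lemma~I.4.1]{DU}.) Given a bounded
sequence of positive measures $\mu_n$, pairwise disjoint Borel sets $U_n$ and
$\eps>0$, one can pass to a subsequence along which
$\mu_n(\bigcup_{k\neq n}U_k)<\eps$ for all $n$.
\end{enumerate}

We also need the Hewitt--Marczewski--Pondiczery theorem
\cite[Theorem~2.3.15]{Eng}: a product of at most $2^\kappa$ separable spaces
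has a dense subset of cardinality at most $\kappa$.

Let $I$ be an infinite set and $\Omega=[0,1]^I$. A subset of $\Omega$, or a
function on $\Omega$, is \emph{Baire} if it is the pull-back of a Borel set or
function on $[0,1]^J$ for some countable $J\subseteq I$. We then say that it is
\emph{supported by} $J$. Throughout, `a.e.'\ means `outside a meagre set'. A
non-meagre Baire set supported by $J$ is comeagre in a non-empty open box which
restricts only coordinates in $J$. This has two consequences.

\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} A non-meagre Baire set supported by $J$ has non-meagre
intersection with every non-empty open box which restricts only coordinates
outside $J$.
\item\label{B2} For every $k$, an uncountable family of non-meagre Baire sets
has $k$ members with non-meagre intersection.
\end{enumerate}
For \ref{B2}, note that infinitely many of the corresponding boxes have product
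Lebesgue measure above a fixed positive number, so some $k$ of them meet.

Let $\M$ be the $C^*$-algebra of bounded Baire functions on $\Omega$ modulo
equality a.e., with the essential supremum norm. Let $\M(J)$ be the subalgebra
of classes with a representative supported by $J$. We have
$|\M|=|I|^{\aleph_0}$. Suppose that $T$ is an operator into $\M$ and that
$\|\sum_{n\leqslant k}z_nh_n\|\leqslant1$ for all $k$ and all $z_n$ in the unit
circle $\T$. Testing on countably many choices of scalars gives
\begin{equation}\label{eq:abs}
 \sum_n|Th_n|\leqslant\|T\|\qquad\text{a.e.}
\end{equation}
Infinite sums in $\M$ are always taken pointwise a.e.

Let $T:C(K)\to\M$ be an operator. A closed set $Z\subseteq K$ is
\emph{$T$-null} if $Th_n\to0$ a.e.\ whenever $(h_n)$ is bounded in $C(K)$ and
every neighbourhood of $Z$ contains $\supp h_n$ for all large $n$.

\begin{lemma}\label{lem:null}
In a family of pairwise disjoint closed subsets of $K$, all but countably many
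members are $T$-null.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and uncountably many members $Z_i$ with
witnessing sequences $(h^i_n)_n$ in the unit ball such that
$\limsup_n|Th^i_n|>\eps$ on a non-meagre set $Y_i$. Let $k>\|T\|/\eps$. By
\ref{B2}, we may assume that $Y_1\cap\dots\cap Y_k$ is non-meagre. For all
large $n_1,\dots,n_k$, the functions $h^1_{n_1},\dots,h^k_{n_k}$ have disjoint
supports. Hence \eqref{eq:abs} gives
$\sum_{i\leqslant k}\limsup_n|Th^i_n|\leqslant\|T\|$ a.e., a contradiction.
\end{proof}

\section{Systems and their compact spaces}

Fix $\kappa$ and $\lambda$ as in Theorem~\ref{thm:system}. Then
$\lambda\geqslant\cF$ and $\lambda$ has uncountable cofinality. Put
\[
 I=\bigcup_{n\geqslant1}(\lambda^n\times\{0,1\}^n),\qquad
 \Lambda=\lambda^\omega\times\{0,1\}^\omega,\qquad \Omega=[0,1]^I .
\]
Elements of $I$ are \emph{nodes} and elements of $\Lambda$ are
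\emph{branches}. The nodes of a branch $b=(\eta,\sigma)$ are
$b|n=(\eta|n,\sigma|n)$, $n\geqslant1$. The \emph{rank} of a node or branch
$(\eta,\sigma)$ is $\eta(0)$. Let $D$ be a discrete space of cardinality
$\kappa$, with one-point compactification $D\cup\{\infty\}$, and let
\[
 X=(D\cup\{\infty\})\times\Omega\times\T^\Lambda .
\]
We denote the coordinate functions by $d$, $x_t$ ($t\in I$) and $\theta_b$
($b\in\Lambda$). A function on a subset of $X$ \emph{depends only on}
$E\subseteq I\cup\Lambda$ if it is determined by $d$ and the coordinates in
$E$. By the Stone--Weierstrass theorem, every $u\in C(X)$ depends only on a
countable set, and $|C(X)|=\lambda$.

Consider all triples $(u,E,c)$ in which $E\subseteq I\cup\Lambda$ is countable,
$u$ lies in the unit ball of $C(X)$ and depends only on $E$, and $c<\lambda$.
List them as $(u_\gamma,E_\gamma,c_\gamma)_{\gamma<\lambda}$ so that every
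triple occurs $\lambda$ times and
\[
 \text{all members of }E_\gamma\text{ have rank less than }\gamma .
\]
To arrange the last condition, replace the offending entries by
$(1,\emptyset,0)$; each triple loses only boundedly many occurrences. For a
branch $b$ of rank $\gamma$ we write $u_b,E_b,c_b$ for
$u_\gamma,E_\gamma,c_\gamma$, and call $c_b$ the \emph{colour} of $b$. A set
$\Lambda'\subseteq\Lambda$ is \emph{hereditary} if
$E_b\cap\Lambda\subseteq\Lambda'$ for all $b\in\Lambda'$.

For $n\geqslant1$, let $\phi_n:[0,1]\to[0,1]$ equal $1$ at $1/n$, vanish at $0$
and at $1/k$ for $k\neq n$, and be affine on each $[1/(k+1),1/k]$. Thus
$\sum_n\phi_n=1$ on $(0,1]$. Let $\Psi$ be the set of continuous surjections
$[0,1]\to\T$. For $b\in\Lambda$ and $\psi\in\Psi$, define continuous functions
on the open set $\{u_b\neq0\}\subseteq X$ by
\[
 v_b=\sum_{n\geqslant1}\phi_n(|u_b|)\,x_{b|n},\qquad
 h_{b,\psi}=\frac{u_b}{|u_b|}\,\psi(v_b).
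\]

Let $F$ be a map from a hereditary set $\Lambda_F$ to $\Psi$. A point $p\in X$
\emph{obeys} $F$ if $\theta_b(p)=1$ for $b\notin\Lambda_F$ and
\begin{equation}\label{eq:rule}
 \theta_b(p)=h_{b,F(b)}(p)\qquad
 \text{whenever }b\in\Lambda_F\text{ and }u_b(p)\neq0 .
\end{equation}
These points form a closed set. Apart from $\theta_b$, the rule for $b$
involves only $d$, the nodes of $b$ and $E_b$. Hence, if we prescribe $d$, all
$x_t$, and the $\theta_b$ on a hereditary subset of $\Lambda_F$ in accordance
with \eqref{eq:rule}, then recursion on rank extends these data to a point
obeying $F$. In particular, over each $(d,x)$ there is a unique point
$s_F(d,x)$ which obeys $F$ and has $\theta_b=1$ whenever $u_b=0$. We write
\[
 s_F(x)=s_F(\infty,x),\qquad g_b=\theta_b\circ s_F\quad(b\in\Lambda_F).
\]
Induction on rank shows that $g_b$ does not change when $F$ is extended. It
also shows that, if $b$ has rank $\gamma$, then $u_b\circ s_F$ is a Baire
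function supported by nodes of rank less than $\gamma$, and $g_b$ is a Baire
function supported by such nodes together with the nodes of $b$.

\begin{definition}
An ordinal $\gamma<\lambda$ is \emph{admissible} for $F$ if
$E_\gamma\cap\Lambda\subseteq\Lambda_F$ and $u_\gamma\circ s_F\neq0$ a.e. The
map $F$ is a \emph{system} if the rank of every $b\in\Lambda_F$ is admissible
for $F$. For a system $F$, put
\[
 L_F=\{p\in X:d(p)=\infty\text{ and }p\text{ obeys }F\},
\]
and let $A_F$ be the subalgebra of $\M$ generated by the $x_t$ ($t\in I$) and
the $g_b$ ($b\in\Lambda_F$).
\end{definition}

Two systems are \emph{compatible} if they agree on the intersection of their
domains. Unions of pairwise compatible systems are systems, and so are
restrictions of a system to hereditary sets. If $F\subseteq F'$, then resetting
the coordinates outside $\Lambda_F$ to $1$ gives a surjection
$\pi:L_{F'}\to L_F$.

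For countable $J\subseteq I$, let $[J]$ be the set of branches all of whose
nodes lie in $J$, and put $\widetilde J=J\cup[J]$. Then $|[J]|\leqslant\cF$. We
call a countable set $J$ \emph{saturated} if it is closed under non-empty
initial segments and $E_\gamma\subseteq\widetilde J$ whenever $\gamma$ is the
rank of a node in $J$. The empty set is saturated, and every countable subset
of $I\cup\Lambda$ lies in $\widetilde J$ for some saturated $J$. If $J$ is
saturated, then $[J]$ is hereditary and $g_b$ is supported by $J$ for
$b\in\Lambda_F\cap[J]$.

A \emph{basic} open subset of $L_F$ is obtained by restricting finitely many
coordinates from $I\cup\Lambda_F$ to open sets.

\begin{lemma}\label{lem:key}
Let $F$ be a system, $p\in L_F$, and $Y\subseteq\Omega$ a Baire set supported
by a saturated set $J$. Suppose that $Y\cap s_F^{-1}(V)$ is non-meagre for
every basic neighbourhood $V$ of $p$ which restricts only coordinates in
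$\widetilde J$. Then the same holds for every basic neighbourhood of $p$.
\end{lemma}

\begin{proof}
By \ref{B1}, the conclusion holds for neighbourhoods which restrict only
coordinates in $I\cup[J]$. Well-order $\Lambda_F\setminus[J]$ so that ranks do
not decrease, and induct on the last branch $b$ of this set which is
restricted. Call the members of $I\cup[J]$ and the predecessors of $b$
\emph{earlier}. All members of $E_b$ are earlier. The neighbourhood in question
is $V\cap\{\theta_b\in O\}$, where $V$ restricts only earlier coordinates.

If $u_b(p)\neq0$, then by \eqref{eq:rule} the coordinate $\theta_b$ is, near
$p$, a continuous function of earlier coordinates. So the induction hypothesis
applies to a smaller neighbourhood.

Suppose that $u_b(p)=0$. The set $J$ contains only finitely many nodes of $b$.
A predecessor of $b$ shares only finitely many nodes with $b$ and does not have
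larger rank. Hence, for some $n_0$, the sets $Y$ and $s_F^{-1}(V)$ and the
function $u=u_b\circ s_F$ are supported by a set which omits $b|n$ for all
$n\geqslant n_0$. By the induction hypothesis and admissibility,
\[
 Y_1=Y\cap s_F^{-1}(V)\cap\{0<|u|<1/n_0\}
\]
is non-meagre. Since $\psi=F(b)$ is continuous and onto, we can cover $\T$ by
finitely many arcs $R$, for each of which there is a non-empty open interval
$O_R\subseteq[0,1]$ with $R\cdot\psi(O_R)\subseteq O$. For some such $R$ and
some $n\geqslant n_0$, the set
\[
 Y_2=Y_1\cap\{1/(n+1)<|u|\leqslant1/n,\ u/|u|\in R\}
\]
is non-meagre. By \ref{B1}, so is
$Y_3=Y_2\cap\{x_{b|n}\in O_R,\ x_{b|(n+1)}\in O_R\}$. On $Y_3$, the function
$v_b\circ s_F$ is a convex combination of $x_{b|n}$ and $x_{b|(n+1)}$. It
therefore takes values in $O_R$, and so $g_b$ takes values in $O$.
\end{proof}

Taking $J=\emptyset$ and $Y=\Omega$, we see that $s_F^{-1}(V)$ is non-meagre
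for every non-empty basic open $V\subseteq L_F$. Consequently, $L_F$ is ccc,
and $f\mapsto f\circ s_F$ is an isometric isomorphism of $C(L_F)$ onto $A_F$.
We identify these two algebras.

\begin{proposition}\label{prop:structure}
Let $F$ be a system.
\begin{enumerate}
\item $L_F$ is connected, and none of its proper closed subsets projects onto
$\Omega$.
\item Let $J$ be saturated and $w\in A_F\cap\M(J)$. Then $w$, as a function on
$L_F$, depends only on $\widetilde J$. Moreover, $w\in A_G$ for a countable
system $G\subseteq F$ with $\Lambda_G\subseteq[J]$.
\item If $G$ is a system compatible with $F$, then $A_F\cap A_G=A_{F\cap G}$.
\item If $O_1,O_2\subseteq L_F$ are open and
$\overline{O_1}\cap\overline{O_2}\neq\emptyset$, then some $x_t$ maps this
intersection onto $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Add the branches of $\Lambda_F$ one at a time, in order of rank, starting
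from $\Omega$. At successor steps the projection has points and circles as
fibres, and at limit steps we take inverse limits. Both operations preserve
connectedness of compact spaces.

Let $V$ be a non-empty basic open set, and let $\Lambda'\subseteq\Lambda_F$ be
a countable hereditary set containing the branches restricted by $V$. There is
$x\in s_F^{-1}(V)$ with $u_b(s_F(x))\neq0$ for all $b\in\Lambda'$. By induction
on rank, every point of $L_F$ over $x$ agrees with $s_F(x)$ on $\Lambda'$, and
so lies in $V$. Thus $L_F\setminus V$ does not project onto $\Omega$.

(ii) Let $f\in C(L_F)$ correspond to $w$, and choose a representative of $w$
supported by $J$. Let $p,p'\in L_F$ agree on $\widetilde J$, and put
$Y=\{|w-f(p)|<\eps\}$. Then $Y\cap s_F^{-1}(V)$ is non-meagre for every basic
neighbourhood $V$ of $p$. By Lemma~\ref{lem:key}, this also holds for $p'$,
whence $|f(p')-f(p)|\leqslant\eps$. So $f$ depends only on $\widetilde J$. By
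the Stone--Weierstrass theorem, $f$ lies in the algebra generated by countably
many coordinates in $\widetilde J$, which gives $G$.

(iii) Regard $w\in A_F\cap A_G$ as a function on $L_{F\cup G}$. It depends only
on $I\cup\Lambda_F$, and also only on $I\cup\Lambda_G$. Let
$p,p'\in L_{F\cup G}$ agree on $I\cup(\Lambda_F\cap\Lambda_G)$. There is
$p''\in L_{F\cup G}$ which agrees with $p$ on $I\cup\Lambda_F$ and with $p'$ on
$I\cup\Lambda_G$, because each rule involves only one of these two sets. Hence
$w(p)=w(p'')=w(p')$, and so $w\in A_{F\cap G}$.

(iv) Since $L_F$ is ccc, we may assume that $O_1$ and $O_2$ are countable
unions of basic open sets. Choose a saturated $J$ such that these restrict only
coordinates in $\widetilde J$. Let $p\in\overline{O_1}\cap\overline{O_2}$.
Lemma~\ref{lem:key}, applied to $Y=s_F^{-1}(O_i)$, shows that every $p'\in L_F$
which agrees with $p$ on $\widetilde J$ lies in
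$\overline{O_1}\cap\overline{O_2}$. For $t\notin J$, such a point exists with
any prescribed value of $x_t$.
\end{proof}

The next proposition is the form in which we exclude copies of $\ell_\infty$.
Its last step is Whitley's almost disjoint family argument \cite{Whi}.

\begin{proposition}\label{prop:no-linf}
Let $F$ be a system, and let $w_n\in A_F$ be such that $\sum_n|w_n|$ is bounded
a.e. If $w_N=\sum_{n\in N}w_n$ belongs to $A_F$ for every $N\subseteq\N$, then
$\liminf_n\|w_n\|=0$.
\end{proposition}

\begin{proof}
Choose a saturated $J$ with $w_n\in\M(J)$ for all $n$, and put
$\Lambda'=\Lambda_F\cap[J]$. By Proposition~\ref{prop:structure}(ii), every
$w_N$ depends only on $J\cup\Lambda'$. Only countably many ranks occur in
$\Lambda'$. Hence there is a countable $\Lambda_0\subseteq\Lambda'$ which
contains $E_b\cap\Lambda$ for all $b\in\Lambda'$, and such that every $w_n$
depends only on $J\cup\Lambda_0$. Let $L'$ and $L_0$ be the projections of
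$L_F$ to the coordinates in $J\cup\Lambda'$ and $J\cup\Lambda_0$, respectively.
Then $L_0$ is metrisable, $w_n\in C(L_0)$ and $w_N\in C(L')$.

Put $\Lambda_1=\Lambda'\setminus\Lambda_0$. For $b\in\Lambda_1$, we may regard
$u_b$ and $h_{b,F(b)}$ as functions of $p\in L_0$, and
\[
 L'=\{(p,\theta)\in L_0\times\T^{\Lambda_1}:
 \theta_b=h_{b,F(b)}(p)\text{ whenever }b\in\Lambda_1,\ u_b(p)\neq0\}.
\]
Refine the topology of $L_0$ by declaring the countably many sets $\{u_b=0\}$,
$b\in\Lambda_1$, to be open. The resulting space $L_1$ is second countable. Let
$\Phi:L_1\times\T^{\Lambda_1}\to L'$ replace $\theta_b$ by $h_{b,F(b)}(p)$
whenever $u_b(p)\neq0$. This map is continuous and onto, and its domain is
separable because $|\Lambda_1|\leqslant\cF$. A function $w\in C(L')$ belongs to
$C(L_0)$ exactly when $w(\Phi(p,\theta))=w(\Phi(p,\mathbf 1))$ for all
$(p,\theta)$, and it suffices to check this on a countable dense set. So there
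are $\varphi_k\in C(L')^*$, $k\in\N$, with $\bigcap_k\ker\varphi_k=C(L_0)$.

The formula $W\xi=\sum_n\xi_nw_n$ defines an operator $\ell_\infty\to\M$. Its
range lies in $C(L')$, since this is so for characteristic functions. Each
functional $\varphi_kW$ vanishes on $c_0$. Therefore, for almost disjoint sets
$N_1,\dots,N_j\subseteq\N$, the norms of its restrictions to the spaces
$\ell_\infty(N_i)$ have sum at most $\|\varphi_kW\|$. An uncountable almost
disjoint family thus contains an infinite set $N$ such that every $\varphi_kW$
vanishes on $\ell_\infty(N)$. Then $W$ maps $\ell_\infty(N)$ into the separable
space $C(L_0)$. By \ref{W3} and \ref{W1}, $\|w_n\|\to0$ along $N$.
\end{proof}

We now add isolated points. As $|I|=\lambda\leqslant2^\kappa$, we may fix a map
$\iota:D\to\Omega$ with dense range. For a system $F$, the set
\[
 K_F=L_F\cup\{s_F(d,\iota(d)):d\in D\}
\]
is closed in $X$. We identify $d\in D$ with the isolated point
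$s_F(d,\iota(d))$. Every non-empty open subset of $\Omega$ contains $\iota(d)$
for infinitely many $d$, so $\overline D\cap L_F$ projects onto $\Omega$. By
Proposition~\ref{prop:structure}(i), $D$ is dense in $K_F$. Thus $C(K_F)$ is a
subalgebra of $\ell_\infty(D)$, and restriction to $L_F$ gives an exact
sequence
\[
 0\longrightarrow c_0(D)\longrightarrow C(K_F)
 \overset{q}{\longrightarrow}A_F\longrightarrow0,\qquad qf=f\circ s_F .
\]
If $F\subseteq F'$, then $C(K_F)\subseteq C(K_{F'})$ inside $\ell_\infty(D)$,
and the maps $q$ agree.

\section{The construction}

A \emph{task} on a $C^*$-algebra $B$ is either an operator $B\to\M$ or a
positive operator $B\to\ell_\infty$. For $r\in\lambda^n$, $n\geqslant1$, let
$B_r$ be the subalgebra of $C(X)$ generated by $u_{r(0)}$ and the functions
$x_{(r|k,\tau)}$, where $1\leqslant k\leqslant n$ and $\tau\in\{0,1\}^k$. As
$B_r$ is separable, there are $\lambda^{\aleph_0}=\lambda$ tasks on it. List
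them as $(T_{r,\xi})_{\xi<\lambda}$.

For $\eta\in\lambda^\omega$, let $B_\eta$ be the closure of
$\bigcup_nB_{\eta|n}$. We call $\eta$ a \emph{trap} if there is a task $T_\eta$
on $B_\eta$ whose restriction to $B_{\eta|n}$ is $T_{\eta|n,\eta(n)}$ for every
$n\geqslant1$. Choosing the values $\eta(n)$ successively, we obtain the
following prediction principle:
\begin{equation}\label{eq:predict}
 \parbox{0.8\textwidth}{for every task $T$ on $C(X)$ and every
 $\gamma<\lambda$, there is a trap $\eta$ with $\eta(0)=\gamma$ and
 $T_\eta=T|_{B_\eta}$.}
\end{equation}
In particular, there are $\lambda$ traps. If $T_\eta$ takes values in $\M$, fix
a saturated set $J_\eta$ with $T_\eta(B_\eta)\subseteq\M(J_\eta)$; otherwise
put $J_\eta=\emptyset$. For traps $\eta,\eta'$, write $\eta\to\eta'$ if
$(\eta',\sigma)\in[J_\eta]$ for some $\sigma$.

\begin{lemma}\label{lem:order}
The traps can be well-ordered in type $\lambda$ so that each $\eta$ has fewer
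than $\cF$ predecessors $\eta'$ with $\eta'\to\eta$.
\end{lemma}

\begin{proof}
If $\lambda=\cF$, any well-ordering of type $\cF$ will do. Let $\lambda>\cF$,
and list the traps as $(\eta_\alpha)_{\alpha<\lambda}$. Let $P_\alpha$ be the
smallest set of traps which contains $\eta_\alpha$ and is closed under $\to$.
Then $|P_\alpha|\leqslant\cF$. Order each block
$P_\alpha\setminus\bigcup_{\beta<\alpha}P_\beta$ in type at most $\cF$, and
place the blocks one after another. Proper initial segments have cardinality
less than $\lambda$. If $\eta'$ precedes $\eta$ and $\eta'\to\eta$, then the
two lie in the same block.
\end{proof}

Define $\psi_1,\psi_2,\psi_3\in\Psi$ by
\[
 \psi_1(r)=e^{2\pi i\min(2r,1)},\qquad
 \psi_2(r)=e^{2\pi i\max(2r-1,0)},\qquad \psi_3=\psi_1\psi_2 .
\]
At every point, $\psi_1$ or $\psi_2$ equals $1$. Hence
\begin{equation}\label{eq:three}
 \psi_1+\psi_2-\psi_3=1 .
\end{equation}

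By recursion along the well-ordering we build increasing systems
$F^\eta\subseteq F^{\eta+}$, where $F^\eta$ is the union of the systems built
before stage $\eta$. At stage $\eta$ we add at most one branch, of the form
$(\eta,\sigma)$, and we \emph{forbid} countably many branches from $[J_\eta]$.

If $\eta(0)$ is not admissible for $F^\eta$, put $F^{\eta+}=F^\eta$ and forbid
nothing. Otherwise call $\eta$ \emph{active}. By Lemma~\ref{lem:order}, fewer
than $\cF$ branches $(\eta,\sigma)$ have been forbidden so far. Choose
$b=(\eta,\sigma)$ which has not been forbidden. We extend $F^\eta$ to
$F^{\eta+}$ by assigning to $b$ a function $\psi\in\Psi$, chosen as follows.

\smallskip
\emph{Case 1: $T_\eta$ takes values in $\ell_\infty$.} The coordinates of
$T_\eta$ form a bounded sequence of positive measures $\nu_n$ on the spectrum
of $B_\eta$. The functions $u_b$ and $v_b$ factor through this spectrum. Among
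more than $\|T_\eta\|$ disjoint non-empty open intervals in $[0,1]$, there is
one, say $O$, with
\begin{equation}\label{eq:small}
 \liminf_n\nu_n(\{u_b\neq0,\ v_b\in O\})<1 .
\end{equation}
Choose $\psi\in\Psi$ equal to $1$ outside $O$, and forbid nothing.

\smallskip
\emph{Case 2: $T_\eta$ takes values in $\M$.} The functions
$\phi_n(|u_b|)h_{b,\psi_j}$, extended by zero, belong to $B_\eta$. By
\eqref{eq:abs}, we may define
\begin{equation}\label{eq:wj}
 w_{\eta,j}=\sum_nT_\eta\bigl(\phi_n(|u_b|)\,h_{b,\psi_j}\bigr)\in\M(J_\eta)
 \qquad(j=1,2,3).
\end{equation}
Choose $j$ with $w_{\eta,j}\notin A_{F^\eta}$ if there is one, and $j=1$
otherwise. Put $\psi=\psi_j$ and $w_\eta=w_{\eta,j}$. Next, consider countable
systems $G$ which are compatible with $F^{\eta+}$ and satisfy
$\Lambda_G\subseteq[J_\eta]$ and $w_\eta\in A_G$. If there is such a system,
select one and forbid all branches in $\Lambda_G\setminus\Lambda_{F^{\eta+}}$.

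\smallskip
This completes the recursion. Let $F^*=\bigcup_\eta F^{\eta+}$.

\begin{lemma}\label{lem:protect}
Let $\eta$ be an active trap in Case~2. If $H\subseteq F^*$ is a system and
$w_\eta\in A_H$, then $w_\eta\in A_{H\cap F^{\eta+}}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:structure}(ii), $w_\eta\in A_{H'}$ for a countable
system $H'\subseteq H$ with domain in $[J_\eta]$. As $H'$ is compatible with
$F^{\eta+}$, some system $G$ was selected at stage $\eta$. No branch of
$\Lambda_G\setminus\Lambda_{F^{\eta+}}$ is ever added. Hence $G$ is compatible
with $H$, and $G\cap H\subseteq F^{\eta+}$. Now apply
Proposition~\ref{prop:structure}(iii).
\end{proof}

For $S\subseteq\lambda$, let $F_S$ be the restriction of $F^*$ to the largest
hereditary subset of $\Lambda_{F^*}$ all of whose members have colours in $S$.
We write $K_S,L_S,A_S$ for $K_{F_S},L_{F_S},A_{F_S}$. The systems $F_S$
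increase with $S$, and $A_\emptyset=C(\Omega)$.

\begin{lemma}\label{lem:catch}
Let $c\in S\subseteq\lambda$, let $T$ be a task on $C(K_S)$, and let
$u\in C(K_S)$ satisfy $\|u\|\leqslant1$ and $qu\neq0$ a.e. There is an active
trap $\eta$ with $T_\eta f=T(f|_{K_S})$ for $f\in B_\eta$, such that the branch
$b$ added at stage $\eta$ satisfies
\[
 u_b|_{K_S}=u,\qquad c_b=c,\qquad b\in\Lambda_{F_S}.
\]
\end{lemma}

\begin{proof}
Extend $u$ to a member of the unit ball of $C(X)$, and compose it with the map
which resets the coordinates $\theta_b$, $b\notin\Lambda_{F_S}$, to $1$. We
obtain an extension $\widetilde u$ which depends only on a countable set
$E\subseteq I\cup\Lambda_{F_S}$. The triple $(\widetilde u,E,c)$ is listed
$\lambda$ times. By \eqref{eq:predict}, there are $\lambda$ traps $\eta$ such
that $\eta(0)$ is an index of this triple and $T_\eta f=T(f|_{K_S})$ on
$B_\eta$. Since $\lambda$ has uncountable cofinality, one of them comes after
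all the stages at which the branches in $E$ were added. For this trap,
$E\cap\Lambda\subseteq\Lambda_{F^\eta}$ and $\widetilde u\circ s_{F^\eta}=qu$,
so $\eta$ is active. The added branch lies in $\Lambda_{F_S}$ because $c\in S$
and $E\cap\Lambda\subseteq\Lambda_{F_S}$.
\end{proof}

\section{Operators}

In this section $S\subseteq\lambda$ is non-empty and $K=K_S$. Case~1 of the
construction gives the following separation property.

\begin{proposition}\label{prop:sign}
Let $f\in C(K)$ be real-valued, let $(\mu_n)$ be a bounded sequence of positive
measures on $K$, and let $\eps>0$. There is $g\in C(K)$ such that
$\mu_n(\{f\neq0,\ g\neq\sgn f\})<\eps$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Fix $t\in I$. Passing to a subsequence, assume that the images of the $\mu_n$
under $x_t$ converge weak-star to a measure $\mu$ on $[0,1]$. Choose a
non-empty closed nowhere dense $P\subseteq[0,1]$ with
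$\mu([0,1]\setminus P)<\eps/2$. For each $k$, we have
$\limsup_n\mu_n(\{\dist(x_t,P)\geqslant1/k\})<\eps/2$. After passing to a
further subsequence, we can therefore find compact sets
\[
 C_n\subseteq\{f\neq0\}\cap\{\dist(x_t,P)<1/n\}
 \quad\text{with}\quad\mu_n(\{f\neq0\}\setminus C_n)<\eps/2 .
\]
The set $C=\{x_t\in P\}\cup\bigcup_nC_n$ is compact, and it lies in the
$G_\delta$ set $\{x_t\in P\}\cup\{f\neq0\}$. So there is a real-valued
$f'\in C(K)$ whose zero set contains $C$ and is contained in this $G_\delta$
set. Let $u$ be a positive multiple of $f+if'$ with $\|u\|\leqslant1$. Then
$\{u=0\}\subseteq\{x_t\in P\}$, so $qu\neq0$ a.e. Moreover, $u/|u|=\sgn f$ on
every $C_n$.

Apply Lemma~\ref{lem:catch} to $u$ and the task
$h\mapsto(2\eps^{-1}\int h\,d\mu_n)_n$, and put $g=\theta_b|_K$. By
\eqref{eq:rule} and the choice of $\psi$ in Case~1, we have $g=u/|u|$ on
$\{u\neq0,\ v_b\notin O\}$. By \eqref{eq:small},
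$\mu_n(\{u\neq0,\ v_b\in O\})<\eps/2$ for infinitely many $n$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $(\mu_n)$ be a bounded sequence of positive measures carried by pairwise
disjoint cozero sets $U_n\subseteq K$, and let $\eps>0$. There are disjoint
zero sets $Z_0,Z_1$ such that, for each $i\in\{0,1\}$, we have
$\mu_n(K\setminus Z_i)<\eps$ for infinitely many $n$.
\end{corollary}

\begin{proof}
Choose a real-valued $f\in C(K)$ which is positive on each $U_{2n}$ and
negative on each $U_{2n+1}$. Apply Proposition~\ref{prop:sign} to the measures
$\mu_{2n}+\mu_{2n+1}$, and put $Z_0=\{g=1\}$ and $Z_1=\{g=-1\}$.
\end{proof}

\begin{proposition}\label{prop:kill}
An operator $T:C(K)\to A_{S'}$ is weakly compact in each of the following
cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S\not\subseteq S'$;
\item $S\subseteq S'$ and $Tf=q(\chi_1)\,T_0(\chi_2f)$, where
$T_0:C(K)\to A_{S'}$ is an operator and $\chi_1,\chi_2\in C(K)$ have disjoint
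supports.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $T$ is not weakly compact. By \ref{W1}, there are $\beta>0$,
measures $\mu_n$ in the image under $T^*$ of the dual unit ball, and pairwise
disjoint cozero sets $U_n$ with $|\mu_n|(U_n)>2\beta$. In case (a), put
$Z_\emptyset=K$. In case (b), let $Z_\emptyset$ be a zero set which contains
$\supp\chi_2$ and misses $\supp\chi_1$. In both cases $Z_\emptyset$ carries
every $\mu_n$.

\smallskip
\emph{Step 1: a $T$-null zero set.} Repeated use of Corollary~\ref{cor:split}
gives zero sets $Z_\tau$ and infinite sets $N_\tau\subseteq\N$, indexed by the
finite binary sequences $\tau$, such that $Z_{\tau0}$ and $Z_{\tau1}$ are
disjoint subsets of $Z_\tau$ and
\[
 \inf_{n\in N_\tau}|\mu_n|(U_n\cap Z_\tau)>\beta .
\]
The zero sets $\bigcap_kZ_{\sigma|k}$, $\sigma\in\{0,1\}^\omega$, are pairwise
disjoint. By Lemma~\ref{lem:null} and \ref{B2}, one of them, say $\Delta$, is
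$T$-null and has meagre preimage under $s_{F_S}$. Write $\Delta=\{\rho=0\}$
with $\rho\in C(K)$ and $0\leqslant\rho\leqslant1$. By compactness, each set
$\{\rho<1/k\}$ contains some $Z_\tau$. So we can choose $n_1<n_2<\cdots$ and
functions $e_k$ in the unit ball of $C(K)$ with
\begin{equation}\label{eq:ek}
 \supp e_k\subseteq U_{n_k}\cap\{\rho<1/k\},\qquad\|Te_k\|>\beta .
\end{equation}

\smallskip
\emph{Step 2: extending $T$.} Put $\omega_k=\sum_{n\leqslant k}\phi_n$. Thus
$\omega_k=0$ on $[0,1/(k+1)]$ and $\omega_k=1$ on $[1/k,1]$. For a bounded
continuous function $h$ on $K\setminus\Delta$, inequality \eqref{eq:abs} allows
us to define
\[
 \widehat Th=\sum_nT(\phi_n(\rho)h)=\lim_kT(\omega_k(\rho)h)\in\M,
\]
where the products are extended by zero and the limit is taken a.e. The map
$\widehat T$ is linear. Since $\Delta$ is $T$-null, $\widehat Th=Th$ for
$h\in C(K)$.

For $N\subseteq\N$, the sum $e_N=\sum_{j\in N}e_j$ is bounded and continuous on
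$K\setminus\Delta$, and
\[
 \sum_{j\in N,\,j\leqslant k}e_j-\omega_k(\rho)e_N
 =(1-\omega_k(\rho))\sum_{j\in N,\,j\leqslant k}e_j .
\]
The right-hand side has norm at most one and is supported in
$\{\rho\leqslant1/k\}$. Using $T$-nullity again, we get
\begin{equation}\label{eq:sums}
 \widehat Te_N=\sum_{j\in N}Te_j .
\end{equation}

\smallskip
\emph{Step 3: the range of $\widehat T$ lies in $A_{F^*}$.} A unital
$C^*$-algebra is spanned by its unitaries, so it suffices to consider a
continuous $\zeta:K\setminus\Delta\to\T$. Let $u=\rho\zeta$, extended by zero.
Choose $c\in S$, with $c\notin S'$ in case (a). Let $\eta$ and $b$ be given by
Lemma~\ref{lem:catch}. By \eqref{eq:wj},
\[
 w_{\eta,j}=\widehat T(\zeta\,\psi_j(v_b))\qquad(j=1,2,3).
\]
For the index $j$ chosen at stage $\eta$, the function $\zeta\,\psi_j(v_b)$
agrees on $K\setminus\Delta$ with $\theta_b|_K\in C(K)$. Hence
$w_\eta=T(\theta_b|_K)\in A_{S'}$, and Lemma~\ref{lem:protect} gives
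$w_\eta\in A_{F_{S'}\cap F^{\eta+}}$.

We claim that $w_\eta\in A_{F^\eta}$. In case (a) this is immediate, because
$b\notin\Lambda_{F_{S'}}$. In case (b), $\rho$ is bounded away from zero on
$\supp\chi_1$. So $w_\eta=\omega w_\eta$, where $\omega=q(\omega_k(\rho))$ for
a large $k$. For every integer $n$,
\[
 \omega g_b^{\,n}=\bigl(\omega_k(|u_b|)\,h_{b,\psi_j}^{\,n}\bigr)
 \circ s_{F^\eta}\in A_{F^\eta},
\]
since the function in parentheses, extended by zero, is continuous on $X$ and
depends only on $I\cup E_b$. The products $ag_b^{\,n}$ with $a\in A_{F^\eta}$
span a dense subspace of $A_{F^{\eta+}}$. Thus
$\omega A_{F^{\eta+}}\subseteq A_{F^\eta}$, and the claim follows.

By the rule for choosing $j$, all three functions $w_{\eta,j}$ must then belong
to $A_{F^\eta}$. Now \eqref{eq:three} yields
\[
 \widehat T\zeta=w_{\eta,1}+w_{\eta,2}-w_{\eta,3}\in A_{F^*}.
\]

\smallskip
By Step~3 and \eqref{eq:sums}, all sums $\sum_{j\in N}Te_j$ belong to
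$A_{F^*}$. In view of \eqref{eq:abs} and \eqref{eq:ek}, this contradicts
Proposition~\ref{prop:no-linf}.
\end{proof}

\begin{corollary}\label{cor:groth}
The space $C(K_S)$ is Grothendieck.
\end{corollary}

\begin{proof}
The space $c_0$ embeds into $A_\emptyset=C(\Omega)$. Apply
Proposition~\ref{prop:kill}(a) with $S'=\emptyset$, and then \ref{W3}.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $S\subseteq S'$, and let $T:C(K)\to A_{S'}$ be an operator. There is
$a\in A_{S'}$ such that $f\mapsto Tf-a\,qf$ is weakly compact.
\end{proposition}

\begin{proof}
Put $L=L_{S'}$, and let $\pi:L\to L_S\subseteq K$ be the projection. Thus
$A_{S'}=C(L)$ and $qf=f\circ\pi$. For $y\in L$, write
\[
 T^*\delta_y=m(y)\delta_{\pi y}+\nu_y,\qquad
 \text{where }\nu_y(\{\pi y\})=0 .
\]

\emph{Step 1: the set $\{\nu_y:y\in L\}$ is relatively weakly compact.}
Otherwise there are $\beta>0$, points $y_n$ and pairwise disjoint cozero sets
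$U_n$ with $|\nu_n|(U_n)>\beta$, where $\nu_n=\nu_{y_n}$. Put $z_n=\pi y_n$.
Shrinking $U_n$, we may assume that $z_n\notin U_n$. We shall find disjoint
closed sets $C_1,C_2\subseteq K$ such that
\begin{equation}\label{eq:apart}
 z_n\in C_1\quad\text{and}\quad|\nu_n|(U_n\cap C_2)>\beta/4
 \qquad\text{for infinitely many }n .
\end{equation}

Suppose first that $z_n=z$ for infinitely many $n$. Apply
Corollary~\ref{cor:split} to the restrictions of $|\nu_n|$ to $U_n$, for these
$n$. Take $C_1=\{z\}$, and let $C_2$ be one of the sets $Z_0,Z_1$ which omits
$z$.

Otherwise, pass to a subsequence so that the $z_n$ have pairwise disjoint
cozero neighbourhoods $V_n$ with $|\nu_n|(V_n)<\beta/4$. Apply \ref{W5} to
$(|\nu_n|,V_n)$ and then to $(\delta_{z_n},U_n)$. Along the resulting
subsequence, the cozero sets $U=\bigcup_nU_n$ and $V=\bigcup_nV_n$ satisfy
$z_n\notin U$ and $|\nu_n|(V)<\beta/2$ for all $n$. Let $f_U,f_V\geqslant0$
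have cozero sets $U$ and $V$. Then $f=f_U-f_V$ is negative at $z_n$ and
positive on $U_n\setminus V$. Apply Proposition~\ref{prop:sign} to $f$, the
measures $|\nu_n|+\delta_{z_n}$ and $\eps=\min(1,\beta/4)$. The sets
$C_1=\{g=-1\}$ and $C_2=\{g=1\}$ satisfy \eqref{eq:apart}.

Choose $\chi_1,\chi_2\in C(K)$ with disjoint supports and $\chi_i=1$ on $C_i$.
For $n$ as in \eqref{eq:apart}, the adjoint of $f\mapsto q(\chi_1)T(\chi_2f)$
sends $\delta_{y_n}$ to $\chi_2\nu_n$, whose variation on $U_n$ exceeds
$\beta/4$. By \ref{W1}, this contradicts Proposition~\ref{prop:kill}(b).

\smallskip
\emph{Step 2: correcting $m$ to a continuous function.} Let $\mathcal H$ be the
weak closure of $\{\nu_y:y\in L\}$, and put
$e(z)=\sup_{\nu\in\mathcal H}|\nu(\{z\})|$ for $z\in K$. By \ref{W1}, the set
$\{e>\eps\}$ is finite for every $\eps>0$. Suppose that a net $(y_i)$ converges
to $y$ and that $m(y_i)\to r$. Along a subnet, $\nu_{y_i}$ converges weakly to
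some $\nu\in\mathcal H$, and then $T^*\delta_y=r\delta_{\pi y}+\nu$. Hence
\begin{equation}\label{eq:osc}
 |m(y)-r|\leqslant e(\pi y).
\end{equation}
In particular, the bounded function $m$ is continuous at every point outside
$R=\{y\in L:e(\pi y)>0\}$. Each $x_t$ takes only countably many values on $R$.
By Proposition~\ref{prop:structure}(iv), $R$ contains no non-empty set
$\overline{O_1}\cap\overline{O_2}$ with $O_1,O_2$ open. Taking $O_1=O_2$, we
see that $L\setminus R$ is dense.

The restriction of $m$ to $L\setminus R$ has a limit at every $y\in L$. Indeed,
suppose that it has two cluster values at $y$. Take disjoint closed discs
centred at these values, and let $O_1,O_2$ be the interiors of their preimages
under $m$. Then $y\in\overline{O_1}\cap\overline{O_2}$, and $m$ is
discontinuous at every point of this intersection. The intersection therefore
lies in $R$, which is impossible.

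These limits define a function $a\in C(L)$, and $|m-a|\leqslant e\circ\pi$ by
\eqref{eq:osc}. The adjoint of $f\mapsto Tf-a\,qf$ sends $\delta_y$ to
$\nu_y+(m(y)-a(y))\delta_{\pi y}$. This lies in the sum of $\mathcal H$ and the
norm-compact set $\{r\delta_z:z\in K,\ |r|\leqslant e(z)\}$. The conclusion
follows from \ref{W2}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Identify $D$ with $\kappa$, and put $M_S=C(K_S)\subseteq\ell_\infty(\kappa)$.
These subalgebras increase with $S$, contain $c_0(\kappa)$, and are
Grothendieck by Corollary~\ref{cor:groth}. Both $M_S$ and $A_S$ have density
$\lambda$, because $C(\Omega)\subseteq A_S$ and $|C(X)|=\lambda$.

We first note that an operator $T:M_S\to M_{S'}$ is weakly compact whenever
$qT$ is. Indeed, $qT$ then has separable range by \ref{W4}. So the range of $T$
lies in the closed span of $c_0(\kappa)$ and a countable set. This span is
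weakly compactly generated, and \ref{W3} applies.

Assertion (ii) now follows from Proposition~\ref{prop:kill}(a). For (i), apply
Proposition~\ref{prop:mult} to $qT$, and lift the resulting multiplier from
$A_{S'}$ to $a\in M_{S'}$. The operator $f\mapsto q(Tf-af)$ is weakly compact,
and hence so is $f\mapsto Tf-af$.

Let $P$ be a projection on $M_S$, and write $Pf=af+Wf$ as in (i). Then
multiplication by $a^2-a$ is weakly compact. As no point of $L_S$ is isolated,
\ref{W1} forces $a^2=a$ on $L_S$. Since $L_S$ is connected, $a$ is identically
$0$ or identically $1$ there. Replacing $P$ by the complementary projection if
necessary, we may assume that $a\in c_0(\kappa)$. Then $P$ is weakly compact,
so it has finite rank. Thus $M_S$ is indecomposable.

For real scalars, take the real-valued functions in $M_S$. All assertions
follow by complexifying the operators concerned and, in (i), taking real parts.
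\end{proof}

The power set of $\lambda$ contains $2^\lambda$ non-empty sets none of which is
contained in another. To see this, identify $\lambda$ with
$\lambda\times\{0,1\}$ and take the graphs of the functions
$\lambda\to\{0,1\}$. Let $(S_\alpha)_{\alpha<2^\lambda}$ be such a family.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:system} with $\lambda=2^\kappa$, and put
$M_\alpha=M_{S_\alpha}$. These spaces are not reflexive, so they are pairwise
non-isomorphic. There cannot be more isomorphism classes, since
$\ell_\infty(\kappa)$ has only $2^\kappa$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take any infinite $\kappa$ with $\kappa\leqslant\lambda\leqslant2^\kappa$, and
put $L_\alpha=L_{S_\alpha}$. These spaces are connected and ccc, and have
weight $\lambda$. For an operator $T:C(L_\alpha)\to C(L_\beta)$, apply
Proposition~\ref{prop:kill}(a) to $Tq$ if $\alpha\neq\beta$, and
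Proposition~\ref{prop:mult} if $\alpha=\beta$. As $q$ is onto, this gives the
assertions about operators. Indecomposability and the real case follow as in
the proof of Theorem~\ref{thm:system}. By Proposition~\ref{prop:structure}(i),
choosing one point of $L_\alpha$ over each $\iota(d)$ gives a dense subset. So
$L_\alpha$ is separable when $\lambda=\cF$ and $\kappa=\aleph_0$.
\end{proof}

\begin{remark}
Some condition on $\lambda$ is necessary. Suppose that the density of $C(K)$ is
uncountable and has countable cofinality. Then $C(K)$ is the closure of an
increasing union of proper subalgebras $A_n$. Choose points $y_n\neq z_n$ which
$A_n$ does not separate. The sequence $(\delta_{y_n}-\delta_{z_n})$ is
weak-star null, but it is not weakly null, by the Schur property of
$\ell_1(K)$. So $C(K)$ is not Grothendieck. Under the generalised continuum
hypothesis, Theorem~\ref{thm:system} therefore realises every possible density
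of a Grothendieck subalgebra of $\ell_\infty(\kappa)$ containing $c_0(\kappa)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CG} J.~M.~F. Castillo and M.~Gonz\'alez, \emph{Three-space problems in
Banach space theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem{CoGo} A.~L.~S. Corner and R.~G\"obel, \emph{Prescribing endomorphism
algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985),
447--479.

\bibitem{DU} J.~Diestel and J.~J. Uhl, Jr., \emph{Vector measures}, Math.
Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DS} N.~Dunford and J.~T. Schwartz, \emph{Linear operators. Part I},
Interscience, 1958.

\bibitem{Eng} R.~Engelking, \emph{General topology}, Heldermann, 1989.

\bibitem{Faj} R.~A.~S. Fajardo, \emph{Essentially incomparable Banach spaces of
continuous functions}, Bull. Pol. Acad. Sci. Math. \textbf{58} (2010),
247--258.

\bibitem{Fed} V.~V. Fedorchuk, \emph{Bicompacta with noncoinciding
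dimensionalities}, Soviet Math. Dokl. \textbf{9} (1968), 1148--1150.

\bibitem{GK21} M.~Gonz\'alez and T.~Kania, \emph{Grothendieck spaces: the
landscape and perspectives}, Jpn. J. Math. \textbf{16} (2021), 247--313.

\bibitem{GK26} M.~Gonz\'alez and T.~Kania, \emph{Grothendieck and
$\ell_\infty$-Grothendieck subspaces of $\ell_\infty$}, arXiv:2609.20170
(2026).

\bibitem{Gro} A.~Grothendieck, \emph{Sur les applications lin\'eaires
faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. \textbf{5}
(1953), 129--173.

\bibitem{Hay} R.~Haydon, \emph{A non-reflexive Grothendieck space that does not
contain $\ell_\infty$}, Israel J. Math. \textbf{40} (1981), 65--73.

\bibitem{Kos} P.~Koszmider, \emph{Banach spaces of continuous functions with
few operators}, Math. Ann. \textbf{330} (2004), 151--183.

\bibitem{KSS} P.~Koszmider, S.~Shelah and M.~\'Swi\k{e}tek, \emph{There is no
bound on sizes of indecomposable Banach spaces}, Adv. Math. \textbf{323}
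(2018), 745--783.

\bibitem{Ple} G.~Plebanek, \emph{A construction of a Banach space $C(K)$ with
few operators}, Topology Appl. \textbf{143} (2004), 217--239.

\bibitem{Ros} H.~P. Rosenthal, \emph{On injective Banach spaces and the spaces
$L^\infty(\mu)$ for finite measures $\mu$}, Acta Math. \textbf{124} (1970),
205--248.

\bibitem{Sch} I.~Schlackow, \emph{Classes of $C(K)$ spaces with few operators},
D.Phil. thesis, University of Oxford, 2008.

\bibitem{She} S.~Shelah, \emph{Existence of endo-rigid Boolean algebras}, in:
Around classification theory of models, Lecture Notes in Math. 1182, Springer,
1986, 91--119; revised version, arXiv:1105.3777.

\bibitem{Whi} R.~Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly
\textbf{73} (1966), 285--286.

\end{thebibliography}

\end{document}
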